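\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Sn}{S_n}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The second Adams operation on symmetric groups and Stanley's word $x^2y^2x^2y^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background on equations in symmetric groups}
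We begin with a question of Stanley. Let $w$ be a word in $m$ letters. For $g$ in the symmetric group $\Sn$, put
$$
 N_w(g)=\#\{(x_1,\dots,x_m)\in\Sn^m\mid w(x_1,\dots,x_m)=g\}.
$$
This class function is always a virtual character of $\Sn$. Stanley asked when it is a genuine character. On the basis of computations for small $n$, he singled out three undecided words.

\begin{Que}[{Stanley \cite[Exercise 7.69]{Stanley}}]\label{Stanley-Que}
 Is $N_w$ a character of $\Sn$ for all $n$, when $w$ is one of
 $$x^2y^2x^2y^2,\qquad x^2y^3x^2y^{-3},\qquad x^2y^2x^2y^3\,?$$
\end{Que}

Write $\chi^\lambda$ for the irreducible character indexed by $\lambda\vdash n$, and $f^\lambda$ for its degree. Let $\EE$ denote the average over independent, uniformly distributed values of the letters. Then
$$
 \ip{N_w}{\chi^\lambda}=(n!)^{m-1}\,\EE\,\chi^\lambda(w),
$$
so the question is whether all of these averages are non-negative.

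For $w=x^2$ they are the Frobenius--Schur indicators, and they all equal $1$. For $w=x^k$ they are non-negative by a theorem of Scharf \cite{Scharf}. A letter which occurs at most twice in a word can be integrated out by the orthogonality relations, see \cite{AV,PS}. In Stanley's words each letter occurs at least four times. The results of Nica \cite{Nica} and of Hanany and Puder \cite{HP} apply to arbitrary words, but only to partitions with a fixed number of cells outside the first row. Question \ref{Stanley-Que} requires control of all $\lambda\vdash n$ at once.

\subsection{Background on Kronecker squares and statement of results}
Stanley's first word is a square, and this brings in the second Adams operation. Let $V_\lambda$ be the representation with character $\chi^\lambda$, and define integers $\sigma(\lambda,\mu)$ by
\begin{equation}\label{sigma-Eqn}
 \chi^\lambda(g^2)=\sum_{\mu\vdash n}\sigma(\lambda,\mu)\,\chi^\mu(g).
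\end{equation}
Thus $\sigma(\lambda,\mu)$ is the multiplicity of $V_\mu$ in $\Sym^2V_\lambda$ minus its multiplicity in $\Lambda^2V_\lambda$. The sum of these two multiplicities is a Kronecker coefficient. We abbreviate
$$\eta_\lambda:=\sigma(\lambda,(1^n)).$$
The sign representation occurs in $V_\lambda\otimes V_\lambda$ once if $\lambda$ equals its conjugate $\lambda'$, and not at all otherwise. Hence $\eta_\lambda=\pm1$ in the first case and $\eta_\lambda=0$ in the second.

We answer Question \ref{Stanley-Que} for the first word and all but finitely many $n$.

\begin{Thm}\label{Stanley-Thm}
 Let $w=x^2y^2x^2y^2$. There is an effectively computable $n_0$ such that, for all $n\geq n_0$, the function $N_w$ is a character of $\Sn$ which contains every irreducible character. Uniformly in $\lambda\vdash n$, we have
 $$
  \ip{N_w}{\chi^\lambda}=n!\,\bigl(1+\eta_\lambda+O(n^{-1/2})\bigr).
 $$
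\end{Thm}

The positivity does not follow from the asymptotic formula alone, since the main term vanishes when $\eta_\lambda=-1$. The proof rests on the following estimate, which is uniform in both partitions.

\begin{Thm}\label{sigma-Thm}
 For every $\eps>0$ there is an effectively computable $n_1$ such that
 $$
  |\sigma(\lambda,\mu)|\leq (f^\mu)^{\frac12+\eps}
 $$
 for all $n\geq n_1$ and all $\lambda,\mu\vdash n$. The exponent $\frac12$ cannot be lowered.
\end{Thm}

The argument applies to an infinite family of words, which also contains $[x,y]^2$ and $x^2y^3x^2y^3$.

\begin{Thm}\label{general-Thm}
 Let $r,q\geq0$ and $k_1,\dots,k_r\geq2$ be integers satisfying
 $$
  \kappa:=q+\frac1{k_1}+\dots+\frac1{k_r}>\frac34,
 $$
 and let $u=x_1^{k_1}\cdots x_r^{k_r}[y_1,z_1]\cdots[y_q,z_q]$. For all sufficiently large $n$, the function $N_{u^2}$ is a character of $\Sn$ which contains every irreducible character.
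\end{Thm}

These results fall short of a complete answer to Question \ref{Stanley-Que} in two respects. For the first word, finitely many values of $n$ remain, and the $n_0$ given by the proof is too large for them to be checked by computer. The other two words are not squares, and we prove nothing about them.

The splitting of Kronecker squares has been studied by M\'esz\'aros and Wolosz \cite{MW} for hooks, and by Bessenrodt and Bowman \cite{BB}, whose results include the constituents close to the trivial character. The few exact values in Section \ref{small-Sec} are of this kind, and we claim no novelty for them. The scheme of isolating the characters of small degree and bounding the rest by negative powers of their degrees is that of Liebeck and Shalev \cite{LS} and of M\"uller and Schlage-Puchta \cite{MS}. Counting rim hooks to bound character values is also a known method, see for instance \cite{FL}. I know of no earlier bound like Theorem \ref{sigma-Thm}, and of no earlier proof of Stanley's positivity for infinitely many $n$.

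\section{The squaring homomorphism}
We use the notation of \cite[Chapter I]{Macdonald} for symmetric functions.

\begin{Def}
 Let $\Phi$ be the endomorphism of the $\mathbb Q$-algebra of symmetric functions given by
 $$
  \Phi(p_k)=p_k\quad\text{for odd $k$},\qquad \Phi(p_{2k})=p_k^2\quad\text{for all $k$}.
 $$
\end{Def}

Squaring a permutation preserves the length of an odd cycle and splits an even cycle into two halves. Therefore $\Phi$ sends the power sum indexed by the cycle type of $g$ to the one indexed by the cycle type of $g^2$. It follows that
\begin{equation}\label{Phi-Eqn}
 \ip{\Phi(s_\mu)}{s_\lambda}=\frac1{n!}\sum_{g\in\Sn}\chi^\mu(g)\chi^\lambda(g^2)=\sigma(\lambda,\mu).
\end{equation}
Every representation of a symmetric group is defined over $\mathbb R$, so that $\sigma(\lambda,(n))=1$. We obtain
\begin{equation}\label{he-Eqn}
 \Phi(h_m)=\sum_{\nu\vdash m}s_\nu
 \qquad\text{and}\qquad
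 \Phi(e_m)=\sum_{\nu\vdash m}\eta_\nu s_\nu.
\end{equation}
All Schur coefficients in \eqref{he-Eqn} have absolute value at most $1$. Note also that $\Phi(h_2)=p_1^2$ and $\Phi(e_2)=0$.

\subsection{Rim hooks}
\begin{Lem}\label{rim-Lem}
 For each $t\geq1$, a partition with at most $n$ cells has at most $\sqrt{2n}$ removable rim hooks of length $t$.
\end{Lem}
\begin{proof}
 These rim hooks correspond to the cells of hook length $t$. Hook lengths decrease strictly along rows and down columns. So these cells can be listed as $(i_1,j_1),\dots,(i_l,j_l)$ with $i_1<\dots<i_l$ and $j_1>\dots>j_l$. Then $i_a\geq a$ and $j_a\geq l+1-a$. Hence the partition contains the staircase $(l,l-1,\dots,1)$, and $l(l+1)/2\leq n$.
\end{proof}

In particular, the number $c(\lambda)$ of removable cells of $\lambda\vdash n$ is at most $\sqrt{2n}$.

\subsection{Constituents of small depth}\label{small-Sec}
\begin{Def}
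 The \emph{depth} of $\mu\vdash n$ is $\dep(\mu)=n-\max(\mu_1,\mu_1')$.
\end{Def}

\begin{Lem}\label{corner-Lem}
 If $\dep(\mu)=j$, then $|\sigma(\lambda,\mu)|\leq (j!)^2c(\lambda)^j$.
\end{Lem}
\begin{proof}
 The character $\chi^\mu$ occurs in the character induced from a linear character $\tau$ of $S_{n-j}$. By Frobenius reciprocity and the Cauchy--Schwarz inequality,
 $$
  |\sigma(\lambda,\mu)|\leq\ip{\chi^\lambda\chi^\lambda}{\chi^\mu}
  \leq\ip{\Res\chi^\lambda}{\tau\Res\chi^\lambda}
  \leq\ip{\Res\chi^\lambda}{\Res\chi^\lambda}
  =\sum_{\nu\vdash n-j}(f^{\lambda/\nu})^2.
 $$
 Here $f^{\lambda/\nu}\leq j!$ is the number of standard tableaux of shape $\lambda/\nu$. The sum $\sum_\nu f^{\lambda/\nu}$ counts the ways of removing $j$ cells from $\lambda$ one at a time. Each removal raises the number of removable cells by at most one. With $c=c(\lambda)$, this sum is therefore at most $c(c+1)\cdots(c+j-1)\leq j!\,c^j$.
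\end{proof}

\begin{Lem}\label{depth-one-Lem}
 We have
 $$
  \sigma(\lambda,(n-1,1))=c(\lambda)-1
  \qquad\text{and}\qquad
  \sigma(\lambda,(n-1,1)')=\sum_\nu\eta_\nu-\eta_\lambda,
 $$
 where $\nu$ runs over the partitions obtained by removing one cell from $\lambda$.
\end{Lem}
\begin{proof}
 Apply \eqref{Phi-Eqn}, \eqref{he-Eqn} and Pieri's rule to $s_{(n-1,1)}=p_1h_{n-1}-h_n$ and to $s_{(n-1,1)'}=p_1e_{n-1}-e_n$.
\end{proof}

\begin{Lem}\label{dichotomy-Lem}
 Let $n\geq6$, let $\lambda\vdash n$ satisfy $\eta_\lambda=-1$, and put
 $$X=\sigma(\lambda,(n-1,1))+\sigma(\lambda,(n-1,1)').$$
 Then one of the following holds:
 \begin{enumerate}
  \renewcommand{\labelenumi}{(\alph{enumi})}
  \item $X\geq c(\lambda)/2$;
  \item $X=0$ and $c(\lambda)=1$, and $\sigma(\lambda,\mu)$ equals $1$ for $\mu=(n-2,2)$ and its conjugate, and equals $0$ for $\mu=(n-2,1,1)$ and its conjugate.
 \end{enumerate}
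\end{Lem}
\begin{proof}
 By Lemma \ref{depth-one-Lem}, we have $X=c(\lambda)+\sum_\nu\eta_\nu$. Since $\lambda$ is self-conjugate, $\nu$ is self-conjugate only if the removed cell is on the diagonal. This happens for at most one $\nu$. So $X$ is an integer with $X\geq c(\lambda)-1$, and (a) holds unless $c(\lambda)=1$ and the unique $\nu$ has $\eta_\nu=-1$.

 In that case $X=0$, and $\lambda$ is a square. There are two ways of removing two cells from it in succession, and neither gives a self-conjugate partition. Hence the coefficients of $s_\lambda$ in
 $$
  \Phi(h_n),\quad p_1\Phi(h_{n-1}),\quad p_1^2\Phi(h_{n-2})
 $$
 are $1,1,2$. With $e$ in place of $h$, they are $-1,-1,0$. Now apply $\Phi$ to
 \begin{align*}
  s_{(n-2,2)}&=h_2h_{n-2}-p_1h_{n-1},&
  s_{(n-2,1,1)}&=e_2h_{n-2}-p_1h_{n-1}+h_n,\\
  s_{(n-2,2)'}&=e_2e_{n-2}-p_1e_{n-1},&
  s_{(n-2,1,1)'}&=h_2e_{n-2}-p_1e_{n-1}+e_n.
 \end{align*}
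 The first row gives $2-1=1$ and $0-1+1=0$. The second gives $0+1=1$ and $0+1-1=0$.
\end{proof}

\section{A uniform bound for the Adams operation}
We first estimate $\Phi$ on products of complete and elementary symmetric functions. We then write $s_\mu$ as a short signed sum of such products.

\subsection{Products}
Let $p(m)$ denote the number of partitions of $m$. We will use the standard bounds $p(m)\leq 2^m$ and $p(m)\leq e^{3\sqrt m}$.

\begin{Prop}\label{product-Prop}
 Let $m_1,\dots,m_l$ be non-negative integers with sum $n$, let each $F_i$ be either $\Phi(h_{m_i})$ or $\Phi(e_{m_i})$, and let $\lambda\vdash n$. Then
 \begin{equation}\label{global-Eqn}
  |\ip{F_1\cdots F_l}{s_\lambda}|\leq\left(\frac{n!}{m_1!\cdots m_l!}\,p(m_1)\cdots p(m_l)\right)^{1/2}.
 \end{equation}
 With $k=n-m_1$, we also have
 \begin{equation}\label{local-Eqn}
  |\ip{F_1\cdots F_l}{s_\lambda}|\leq 10^k\left(\frac{n^k}{m_2!\cdots m_l!}\right)^{1/2}.
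 \end{equation}
\end{Prop}
\begin{proof}
 Let $Y=S_{m_1}\times\dots\times S_{m_l}$. By \eqref{he-Eqn} and Frobenius reciprocity, the left-hand side is at most the sum of the multiplicities of the irreducible characters of $Y$ in $\Res_Y\chi^\lambda$. There are $\prod_ip(m_i)$ such multiplicities. The sum of their squares is
 $$
  \frac1{|Y|}\sum_{g\in Y}\chi^\lambda(g)^2\leq\frac{n!}{|Y|}.
 $$
 So \eqref{global-Eqn} follows from the Cauchy--Schwarz inequality.

 For the second bound, put $\xi=\sqrt{2n}$. The Murnaghan--Nakayama rule, Lemma \ref{rim-Lem} and \eqref{he-Eqn} give
 $$
  |\ip{p_\rho F_1}{s_\lambda}|\leq\xi^{\ell(\rho)}\qquad\text{for all }\rho\vdash k.
 $$
 Both $h_m$ and $e_m$ have the form $\sum_{\rho\vdash m}\pm z_\rho^{-1}p_\rho$. Under $\Phi$, an odd part of $\rho$ produces one power sum and an even part produces two. Expanding $F_2,\dots,F_l$ in this way, we find
 $$
  |\ip{F_1\cdots F_l}{s_\lambda}|\leq B_{m_2}\cdots B_{m_l},
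 $$
 where the non-negative numbers $B_m$ have the generating function
 $$
  \sum_{m\geq0}B_mt^m=\exp\left(\xi\sum_{i\text{ odd}}\frac{t^i}i+\xi^2\sum_{i\text{ even}}\frac{t^i}i\right).
 $$
 For $0<t\leq\frac12$ the right-hand side is at most $\exp(2\xi t+\xi^2t^2)$. Given $1\leq m\leq n$, take $t=\sqrt m/(2\xi)$. This yields
 $$
  B_m\leq e^{\sqrt m+m/4}\left(\frac{8n}m\right)^{m/2}
  \leq\left(\frac{8e^{5/2}n}m\right)^{m/2}
  \leq10^m\left(\frac{n^m}{m!}\right)^{1/2},
 $$
 because $8e^{5/2}<100$. Since $B_0=1$, the bound \eqref{local-Eqn} follows.
\end{proof}

\subsection{Frobenius coordinates}
Let $\mu=(a_1,\dots,a_d\mid b_1,\dots,b_d)$ be a partition of $n\geq1$ in Frobenius notation. Then $d^2\leq n$ and $\sum_i(a_i+b_i+1)=n$. Put
$$
 P(\mu)=\frac{n!}{\prod_ia_i!\,b_i!}.
$$

\begin{Lem}\label{expansion-Lem}
 The Schur function $s_\mu$ is a sum of at most $n^{3d/2}$ terms $\pm G_1\cdots G_{2d}$, where $G_i\in\{h_{m_i},e_{m_i}\}$ and, in each term,
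 $$
  m_1+\dots+m_{2d}=n\qquad\text{and}\qquad\frac{n!}{m_1!\cdots m_{2d}!}\leq P(\mu).
 $$
\end{Lem}
\begin{proof}
 Giambelli's formula states that $s_\mu=\det\bigl(s_{(a_i|b_j)}\bigr)$. The entries are given by
 $$
  s_{(a|b)}=\sum_{t=0}^b(-1)^th_{a+1+t}\,e_{b-t}=\sum_{t=0}^a(-1)^te_{b+1+t}\,h_{a-t},
 $$
 see \cite[I.3, Example 9]{Macdonald}. We use the first sum if $a\geq b$ and the second otherwise. For $a\geq b$ we have $(a+1+t)!\,(b-t)!\geq a!\,b!$, and the other case is symmetric. Each term of the determinant involves every $a_i$ and every $b_j$ exactly once, which proves the inequality. The number of terms is at most $d!\,n^d\leq n^{3d/2}$.
\end{proof}

\begin{Lem}\label{P-Lem}
 With $\theta=d^2/n$, we have
 $$
  P(\mu)\leq e^{n\theta(3-\log\theta)}f^\mu\leq e^{3n}f^\mu.
 $$
\end{Lem}
\begin{proof}
 Taking the coefficient of $p_1^n$ in Giambelli's formula gives
 $$
  \frac{f^\mu}{n!}=\det\left(\frac1{a_i!\,b_j!\,(a_i+b_j+1)}\right).
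 $$
 By Cauchy's determinant formula,
 $$
  \frac{P(\mu)}{f^\mu}=\frac{\prod_{i,j}(a_i+b_j+1)}{\prod_{i<j}(a_i-a_j)(b_i-b_j)}.
 $$
 The $d^2$ factors of the numerator add up to $dn$, so their product is at most $(n/d)^{d^2}$. Since $i!\geq d^ie^{-d}$, the denominator is at least
 $$
  \bigl(0!\,1!\cdots(d-1)!\bigr)^2\geq d^{\,d(d-1)}e^{-2d^2}.
 $$
 Using $d^d\leq e^{d^2}$, we obtain $P(\mu)/f^\mu\leq(e^3n/d^2)^{d^2}$. This is the first inequality. The second holds because $\theta(3-\log\theta)$ is increasing on $(0,1]$.
\end{proof}

\subsection{Partitions with a long row or column}
\begin{Prop}\label{long-Prop}
 Let $\lambda,\mu\vdash n$ with $j=\dep(\mu)\leq n/4$. Then
 $$
  |\sigma(\lambda,\mu)|\leq3000^{\,j}\,(f^\mu)^{1/2}.
 $$
\end{Prop}
\begin{proof}
 Assume first that $\mu=(n-j,\bar\mu)$. Expanding the Jacobi--Trudi determinant along its first row gives
 \begin{equation}\label{row-Eqn}
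  s_\mu=\sum_\nu(-1)^{j-|\nu|}\,h_{n-|\nu|}\,s_\nu,
 \end{equation}
 where the sum is over those $\nu\subseteq\bar\mu$ for which $\bar\mu/\nu$ is a vertical strip. There are at most $2^j$ of them.

 Fix such a $\nu$, of size $k\geq1$. By Lemma \ref{expansion-Lem}, the function $s_\nu$ is a signed sum of at most $k^{3\sqrt k/2}\leq e^{3k}$ products. We apply \eqref{local-Eqn} to each of them, with the additional factor $F_1=\Phi(h_{n-k})$. Together with Lemma \ref{P-Lem}, this gives
 $$
  |\ip{\Phi(h_{n-k}s_\nu)}{s_\lambda}|
  \leq e^{3k}\,10^k\left(\frac{n^k}{k!}P(\nu)\right)^{1/2}
  \leq(10e^{9/2})^j\left(\frac{n^j}{j!}f^{\bar\mu}\right)^{1/2}.
 $$
 In the last step we used $f^\nu\leq f^{\bar\mu}$ and $n^k/k!\leq n^j/j!$. The final bound also holds for $k=0$, where the left-hand side is $1$.

 By Lemma \ref{degree-Lem}(a), we have $n^jf^{\bar\mu}/j!\leq2^jf^\mu$. Summing over $\nu$, we get
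 $$
  |\sigma(\lambda,\mu)|\leq(20\sqrt2\,e^{9/2})^j(f^\mu)^{1/2},
 $$
 and $20\sqrt2\,e^{9/2}<3000$.

 If $\mu'_1=n-j$, expand $s_{\mu'}$ as above and interchange $h$ and $e$ throughout. This produces an expansion of $s_\mu$. The same estimates apply to it, since Proposition \ref{product-Prop} does not distinguish between $h$ and $e$.
\end{proof}

\subsection{Arbitrary partitions}
\begin{proof}[Proof of Theorem \ref{sigma-Thm}]
 Choose $0<\delta\leq\frac14$ with $(2\delta)^{-\eps}\geq3000$, and let $j=\dep(\mu)$. If $j\leq\delta n$, then $f^\mu\geq(2\delta)^{-j}$ by Lemma \ref{degree-Lem}(a). Hence $3000^{\,j}\leq(f^\mu)^\eps$, and Proposition \ref{long-Prop} gives the claim.

 Now let $j>\delta n$. By Lemma \ref{degree-Lem}(b), there is a $\gamma>1$, depending only on $\delta$, such that $f^\mu\geq\gamma^n$ for large $n$. In each term of Lemma \ref{expansion-Lem} we have
 $$
  \prod_{i=1}^{2d}p(m_i)\leq\exp\Bigl(3\sum_i\sqrt{m_i}\Bigr)\leq\exp\bigl(3\sqrt{2dn}\bigr).
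 $$
 Since $d\leq\sqrt n$, that lemma and \eqref{global-Eqn} imply
 \begin{equation}\label{bulk-Eqn}
  |\sigma(\lambda,\mu)|\leq\exp\bigl(Cn^{3/4}\bigr)\,P(\mu)^{1/2}
 \end{equation}
 with an absolute constant $C$. For large $n$, the first factor is at most $(f^\mu)^{\eps/2}$. It remains to show that $P(\mu)\leq(f^\mu)^{1+\eps}$.

 Choose $0<\theta_0\leq1$ with $\theta_0(3-\log\theta_0)\leq\eps\log\gamma$. If $d^2\leq\theta_0n$, then Lemma \ref{P-Lem} gives $P(\mu)\leq\gamma^{\eps n}f^\mu$, as required. If $d^2>\theta_0n$, we use that $\mu$ contains a $d\times d$ square. By the hook length formula, for large $n$,
 $$
  f^\mu\geq\frac{(d^2)!}{(2d)^{d^2}}\geq\left(\frac d{2e}\right)^{d^2}\geq\left(\frac{\sqrt{\theta_0n}}{2e}\right)^{\theta_0n}\geq e^{3n/\eps}.
 $$
 The second inequality of Lemma \ref{P-Lem} now gives the required bound. All choices in this argument are effective.

 Finally, let $\lambda$ be the staircase with $l$ rows, so that $n=l(l+1)/2$, and let $\mu=(n-1,1)$. By Lemma \ref{depth-one-Lem}, we have $\sigma(\lambda,\mu)=l-1\sim(2f^\mu)^{1/2}$. So the exponent is sharp.
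\end{proof}

\section{Squares of words}
\subsection{Higher indicators}
Write $\iota_k(\mu)=\EE\,\chi^\mu(x^k)$. For Stanley's word we only need $\iota_2(\mu)=1$. For the other words in Theorem \ref{general-Thm} we use two published results.

\begin{Thm}[Scharf \cite{Scharf}, Thibon \cite{Thibon}]\label{Scharf-Thm}
 Let $L_d$ be the Frobenius characteristic of the representation of $S_d$ induced from a faithful linear character of the subgroup generated by a $d$-cycle. Then
 $$
  \sum_\mu\iota_k(\mu)s_\mu=\prod_{d\mid k}\ \sum_{m\geq0}h_m[L_d].
 $$
 In particular, each $\iota_k(\mu)$ is a non-negative integer.
\end{Thm}

\begin{Thm}[{M\"uller and Schlage-Puchta \cite[Theorem B]{MS}}]\label{MS-Thm}
 Let $k\geq2$ and $\eps>0$. For all sufficiently large $n$ and all $\mu\vdash n$, we have $\iota_k(\mu)\leq(f^\mu)^{1-2/k+\eps}$.
\end{Thm}

\begin{Lem}\label{even-Lem}
 Let $k$ be even. Then $\iota_k(\mu)=\iota_k(\mu')\geq1$, and $\iota_k(\mu)$ is bounded above in terms of $k$ and $\dep(\mu)$ alone.
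\end{Lem}
\begin{proof}
 The symmetry holds because $x^k$ is an even permutation. Each factor in Theorem \ref{Scharf-Thm} is Schur positive with constant term $1$, and the factors for $d=1,2$ are present. Therefore $\iota_k(\mu)\geq\iota_2(\mu)=1$.

 For the upper bound, we may assume that $\mu_1=n-j$, where $j=\dep(\mu)$. Then $\chi^\mu$ occurs in the permutation character $\fix^j$ on $j$-tuples. Since all the indicators are non-negative, $\iota_k(\mu)\leq\EE\,\fix(x^k)^j$. Now $\fix(x^k)=\sum_{d\mid k}d\,C_d(x)$, where $C_d(x)$ is the number of $d$-cycles of $x$. Every factorial moment of $C_d$ is at most $1$. So the $j$-th moment of $\fix(x^k)$ is bounded independently of $n$.
\end{proof}

\subsection{Positivity}
\begin{proof}[Proof of Theorems \ref{Stanley-Thm} and \ref{general-Thm}]
 Let $u$ be as in Theorem \ref{general-Thm}, and put $b=r+2q-1$. The condition on $\kappa$ implies $b\geq1$. The factors of $u$ are independent, and their distributions are invariant under conjugation. By Schur's lemma and Frobenius's formula $\EE\,\chi^\mu([y,z])=1/f^\mu$, we have
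 $$
  A_\mu:=\EE\,\chi^\mu(u)=\frac{\iota_{k_1}(\mu)\cdots\iota_{k_r}(\mu)}{(f^\mu)^b}\geq0.
 $$
 By \eqref{sigma-Eqn},
 $$
  \ip{N_{u^2}}{\chi^\lambda}=(n!)^b\,T(\lambda),\qquad\text{where}\quad
  T(\lambda)=\sum_{\mu\vdash n}A_\mu\,\sigma(\lambda,\mu).
 $$
 This multiplicity is an integer, because $f^\mu$ divides $n!$. We must show that $T(\lambda)>0$. Let $T_j(\lambda)$ be the part of the sum with $\dep(\mu)=j$. All implied constants below are independent of $n$ and $\lambda$.

 Choose $\eps>0$ so small that
 $$\beta:=2\kappa-\tfrac32-(r+1)\eps>0.$$
 For large $n$, Theorem \ref{MS-Thm} gives $A_\mu\leq(f^\mu)^{1-2\kappa+r\eps}$. Together with Theorem \ref{sigma-Thm}, this implies $A_\mu|\sigma(\lambda,\mu)|\leq(f^\mu)^{-\beta}$. By Lemma \ref{tail-Lem}, for each fixed $J\geq1$,
 \begin{equation}\label{tail-Eqn}
  \sum_{j\geq J}|T_j(\lambda)|=O(n^{-\beta J}).
 \end{equation}

 If some $k_i$ is odd, then $A_{(1^n)}=0$ and $T_0(\lambda)=1$. In this case, \eqref{tail-Eqn} with $J=1$ proves that $T(\lambda)>0$ for large $n$.

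 Assume from now on that all $k_i$ are even. Then $T_0(\lambda)=1+\eta_\lambda$. By Lemma \ref{even-Lem} and Lemma \ref{degree-Lem}(a), for $\mu$ of fixed depth $j$ we have
 $$
  (f^\mu)^{-b}\leq A_\mu=A_{\mu'}=O(n^{-bj}).
 $$
 Put $\rho=c(\lambda)n^{-b}$. By Lemma \ref{rim-Lem}, we have $n^{-b}\leq\rho\leq\sqrt{2/n}$. Lemma \ref{corner-Lem} shows that $T_j(\lambda)=O(\rho^j)$ for each fixed $j$. Fix $J\geq3$ with $\beta J\geq3b$, so that the sum in \eqref{tail-Eqn} is $O(\rho^3)$. We arrive at
 \begin{equation}\label{expansion-Eqn}
  T(\lambda)=1+\eta_\lambda+T_1(\lambda)+T_2(\lambda)+O(\rho^3).
 \end{equation}
 In particular,
 $$T(\lambda)=1+\eta_\lambda+O(n^{-1/2}).$$
 For large $n$, this is positive whenever $\eta_\lambda\neq-1$.

 Let $\eta_\lambda=-1$, so that the main term of \eqref{expansion-Eqn} vanishes. With $X$ as in Lemma \ref{dichotomy-Lem}, we have $T_1(\lambda)=A_{(n-1,1)}X$. In case (a) of that lemma, $T_1(\lambda)\geq\rho/2$, and hence
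 $$T(\lambda)\geq\rho/2-O(\rho^2).$$
 In case (b), we have $\rho=n^{-b}$ and $T_1(\lambda)=0$. Since $f^{(n-2,2)}\leq n^2$, we also have $T_2(\lambda)=2A_{(n-2,2)}\geq2\rho^2$. Hence
 $$T(\lambda)\geq2\rho^2-O(\rho^3).$$
 As $0<\rho\leq\sqrt{2/n}$, both lower bounds are positive for all large $n$, uniformly in $\lambda$. This proves Theorem \ref{general-Thm}.

 Theorem \ref{Stanley-Thm} is the case $u=x^2y^2$, where $\kappa=b=1$. Here $A_\mu=1/f^\mu$ exactly. So Theorems \ref{Scharf-Thm} and \ref{MS-Thm} are not needed, and every constant in the proof is effective.
\end{proof}

\begin{Rem}
 The vanishing of the main term does occur. A comparison of logarithms shows that
 $$\sum_{m\geq0}\Phi(e_m)=\prod_i(1+x_i)\prod_{i<j}(1-x_ix_j).$$
 By Littlewood's expansion of this product \cite[I.5, Example 9]{Macdonald}, a self-conjugate $\lambda\vdash n$ with $d$ diagonal cells has $\eta_\lambda=(-1)^{(n-d)/2}$. Case (b) of Lemma \ref{dichotomy-Lem} therefore arises exactly for the squares of side $d\equiv2,3\pmod 4$. For these partitions and $w=x^2y^2x^2y^2$, formula \eqref{expansion-Eqn} becomes
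 $$
  \EE\,\chi^\lambda(w)=\frac4{n^2}+O(n^{-3}).
 $$
\end{Rem}

\appendix
\section{Generalities on character degrees}
The estimates below are known, see \cite{LS} and \cite{Gamburd}. We include proofs to make it clear that their constants are effective.

\begin{Lem}\label{degree-Lem}
 Let $\mu\vdash n$.
 \begin{enumerate}
  \renewcommand{\labelenumi}{(\alph{enumi})}
  \item If $\mu=(n-j,\bar\mu)$ with $j\leq n/2$, then $f^\mu\geq\binom{n-j}jf^{\bar\mu}$. For $1\leq j\leq n/4$ it follows that
  $$
   f^\mu\geq\frac{(n/2)^j}{j!}\,f^{\bar\mu}\geq\left(\frac n{2j}\right)^j.
  $$
  \item For each $\delta>0$ there is a $\gamma>1$ such that $f^\mu\geq\gamma^n$ whenever $\dep(\mu)\geq\delta n$ and $n$ is large in terms of $\delta$.
 \end{enumerate}
\end{Lem}
\begin{proof}
 For (a), place $1,\dots,j$ at the start of the first row. Choose any $j$ of the other $n-j$ numbers, and arrange them in the shape $\bar\mu$ with increasing rows and columns. Complete the first row with the remaining numbers in increasing order. The resulting tableaux are standard and distinct.

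 For (b), we may assume that $\mu_1\geq\mu_1'$. If $\mu_1\leq n/12$, then all hook lengths are at most $n/6$, and $f^\mu\geq(6/e)^n$. Otherwise let $k=\lfloor\min(\delta,\frac1{24})\,n\rfloor$. The diagram of $\mu$ contains a diagram consisting of its first row and $k$ further cells. Since $\mu_1\geq2k$, part (a) gives $f^\mu\geq\binom{\mu_1}k\geq2^k$.
\end{proof}

\begin{Lem}\label{tail-Lem}
 For fixed $\beta>0$ and $J\geq1$, we have
 $$
  \sum_{\mu\vdash n,\ \dep(\mu)\geq J}(f^\mu)^{-\beta}=O(n^{-\beta J}).
 $$
\end{Lem}
\begin{proof}
 Choose $0<\delta\leq\frac14$ with $2(2e\delta)^\beta\leq\frac12$. There are at most $2p(j)\leq2^{j+1}$ partitions of depth $j$. For $1\leq j\leq\delta n$, Lemma \ref{degree-Lem}(a) bounds their contribution by
 $$t_j=2^{j+1}(2j/n)^{\beta j}.$$
 As long as $j+1\leq\delta n$, we have $t_{j+1}/t_j\leq2\bigl(2e(j+1)/n\bigr)^\beta\leq\frac12$. So the depths between $J$ and $\delta n$ contribute at most $2t_J=O(n^{-\beta J})$. By Lemma \ref{degree-Lem}(b), the larger depths contribute at most $e^{3\sqrt n}\gamma^{-\beta n}$.
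\end{proof}

\end{document}
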